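\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\mni}{\medskip\noindent}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mc{O}}
\newcommand{\Mbar}{\overline{\mc{M}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ch}{\mathrm{Chain}}
\newcommand{\FCh}{\mathrm{FreeChain}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hs}{\hat{\sigma}}

\title[Fibrations without twisting surfaces]{Rationally simply connected fibrations\\ without twisting surfaces}
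\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Jong, He and Starr proved that the Abel maps on spaces of sections of a fibration over a curve have rationally connected fibres, provided the generic fibre is rationally simply connected by chains of free lines and contains a very twisting surface. We show that the twisting surface is not needed once the spaces of long chains are rationally connected, rather than only birationally so. The same goes for their theorem on rational sections over surfaces. As an application, we treat general hypersurfaces of degree $d$ in $\mathrm{Gr}(r,N)$ for $N\geq rd^2+2r+2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
The ground field $k$ is algebraically closed of characteristic $0$. By \cite{GHS}, a family of rationally connected varieties over a curve has a section. De Jong, He and Starr \cite{dJHS} found a counterpart for families over a surface, and used it to finish the proof of Serre's Conjecture II for function fields.\footnote{We number the statements of \cite{dJHS} as in the 2008 arXiv version.} They put two conditions on the geometric generic fibre $Y$, a smooth polarized projective variety. The first is that $Y$ be \emph{rationally simply connected by chains of free lines}. This means that, for some $m\geq1$,
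\begin{enumerate}
\item[(R1)] the lines through a general point of $Y$ form an irreducible, rationally connected variety, and
\item[(R2)] the chains of $m$ free lines joining two general points of $Y$ form an irreducible, birationally rationally connected variety.
\end{enumerate}
The second is that $Y$ contain a \emph{very twisting surface}, a surface ruled by lines whose normal bundle is very positive.

\mni
The first condition is modelled on simple connectedness in topology. The second, which originates in \cite{HS}, is usually much harder to check, and has been established one class of varieties at a time. See \cite{HS,St,dJS,DeL} for complete intersections, \cite{dJHS} for homogeneous spaces, \cite{Fin,Gho} for hypersurfaces in Grassmannians and orthogonal Grassmannians, and \cite{ZhJ} for horospherical varieties. The extensions of \cite{dJHS} to higher Picard number \cite{ZhY} and to global function fields \cite{SX} rely on it as well. In this paper we show that the chains of lines can do the work of the twisting surface.

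\mni
Call a chain of $n$ lines \emph{unobstructed} if the scheme of all chains is smooth of the expected dimension there. Let $U_n(Y)$ be the component of the unobstructed locus that contains the chains of free lines. We call a smooth variety, complete or not, \emph{rationally connected} if two general points lie on a complete rational curve inside it. We consider the following two conditions.
\begin{enumerate}
\item[(A)] For some $n>m$, the general fibre of the endpoint map $U_n(Y)\to Y\times Y$ is rationally connected.
\item[(B)] Either $m\leq 2$, or every chain of $m-2$ lines on $Y$ is unobstructed.
\end{enumerate}
By (R1), (R2) and \cite{GHS}, the fibre in (A) is always birationally rationally connected. So (A) holds if, for one $n>m$, the scheme of chains joining two general points is smooth. It also holds if (R2) is true for one $n>m$ with the word ``birationally'' deleted. Condition (B) holds, for instance, if all lines are free.

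\begin{cor}\label{cor-A}
See Corollary \ref{cor-main}. Let $f:X\to S$ be a flat proper morphism to a smooth projective surface, and let $S^\circ\subset S$ be the complement of finitely many points. Assume that $f^{-1}(S^\circ)$ is smooth, has geometrically irreducible fibres over $S^\circ$, and carries an $f$-ample invertible sheaf $\mc L$. If the geometric generic fibre is rationally simply connected by chains of free lines and satisfies \textup{(A)} or \textup{(B)}, then $f$ has a rational section.
\end{cor}

\noindent
As in \cite{dJHS}, this comes from a theorem on families over a curve. For such a family, \cite{dJHS} constructs a distinguished component $Z_e$ of the space of sections of degree $e\gg0$. The Abel map sends a section $s$ to $s^*\mc L$.

\begin{thm}\label{thm-A}
See Theorem \ref{thm-main}. Let $f:X\to C$ be a flat morphism with irreducible fibres from a smooth projective variety to a smooth projective curve, and let $\mc L$ be $f$-ample. Assume that the geometric generic fibre $Y$ is rationally simply connected by chains of free lines and satisfies \textup{(A)} or \textup{(B)}. Then for all $e\gg0$ the Abel map $Z_e\to\Pic^e_C$ has nonempty, rationally connected geometric generic fibre.
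\end{thm}

\noindent
We prove somewhat more. All that we use of (A) or (B) is one free rational curve in some $U_n(Y)$ that is relatively very free for each of the two endpoint maps. We call such a curve \emph{flexible}. A very twisting surface gives a flexible curve with $n=1$, so Theorem \ref{thm-main} also contains the main theorem of \cite{dJHS}.

\mni
We do not know whether (R1) and (R2) alone suffice. They give a curve with the required positivity on a resolution of the space of chains. What we cannot exclude is that, for every $n$, all such curves meet the locus of obstructed chains.

\mni
Here is the method. In \cite{dJHS} the twisting surface serves to join a general point of $Z_e$ to the boundary by an explicit pencil of sections. We obtain such rational curves indirectly. A family of chains of $M$ lines over $C$ is a sequence of $M$ ruled surfaces glued along sections. If these sections all have the same Abel image, it gives a chain of $M$ pencils in $Z_e$. The pencils need not be free, and may all lie in a proper closed subset. However, for fixed $e$, we construct such chains of pencils that are unobstructed and arbitrarily long (Section \ref{sec-pencils}). Long unobstructed chains turn out to be as good as free curves when tested against pluricanonical forms (Section \ref{sec-criterion}). Together with \cite{BDPP}, this forces the boundary to dominate the maximal rationally connected quotient of $Z_e$. From there the argument of \cite{dJHS} finishes the proof. We use the smoothing of combs from \cite{KMM} throughout, as well as those results of \cite{dJHS} that do not involve twisting.

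\mni
{\bf Application I.} Both classes of examples in \cite{dJHS} satisfy (B). On a homogeneous space $G/P$ of Picard number one all lines are free. Hence the special rational curves of \cite[Section 13]{dJHS} are not needed for Serre's Conjecture II. A smooth complete intersection in $\PP^n$ with $d_i\geq2$ and $\sum d_i^2\leq n$ satisfies (R1) and (R2) with $m=2$. Indeed, lines through general points are free, so the two parameter spaces are the smooth Fano complete intersections described in \cite[Section 16]{dJHS}. Thus Theorem \ref{thm-A} applies to all of these. The twisting surfaces of \cite{DeL} in this range require a smooth Fano scheme of lines.

\mni
{\bf Application II.} Findley \cite{Fin} treated general hypersurfaces of degree $d$ in $\mathrm{Gr}(r,N)$ for $N>(3r-1)d^2-d+4r+1$. Starr and Xu \cite[Remark 1.6]{SX} note that their resulting theorem on rational points fails for $N=rd^2$, which leaves a factor of about $3$. We remove this factor from the range in which the theorems of \cite{dJHS} are known.

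\begin{thm}\label{thm-B}
See Theorem \ref{thm-grass}. The conclusions of Corollary \ref{cor-A} and Theorem \ref{thm-A} hold when the geometric generic fibre is a general complete intersection of Pl\"ucker degrees $d_1,\dots,d_c\geq2$ in $\mathrm{Gr}(r,N)$, polarized by $\OO(1)$, with $r\geq 2$ and $N\geq r\sum d_j^2+2r+2$.
\end{thm}

\section{Chains of lines and porcupines}\label{sec-setup}

\noindent
Our conclusions are unaffected by enlarging $k$, so we work in the following situation.

\begin{hyp}\label{hyp}
The field $k$ is uncountable. We are given a flat morphism $f:X\to C$ with irreducible fibres from a smooth projective variety to a smooth projective curve, and an $f$-ample invertible sheaf $\mc L$. The geometric generic fibre $Y$ satisfies (R1) and (R2).
\end{hyp}

\noindent
We write $C^\circ$ for a dense open subset of $C$ over which the fibres are smooth and satisfy (R1) and (R2). It will be shrunk finitely many times.

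\mni
A \emph{line} is a genus $0$ stable map of degree $1$ to a fibre. It is \emph{free} if it lies in the smooth locus of $f$ and $T_f$ is globally generated on it. Let $\Ch_n$ be the $n$-fold fibre product over $X$ of $\Mbar_{0,2}(X/C,1)$. This projective scheme parametrizes lines $L_1,\dots,L_n$ together with points $p_0,\dots,p_n$, where $L_i$ runs from $p_{i-1}$ to $p_i$. We write $\ev_i$ for the map to $X$ given by $p_i$. The two marked points of $L_i$ may coincide, and we write $D_i$ for the divisor on which they do. Reversing the order of a chain is an involution of $\Ch_n$.

\mni
A chain in the smooth locus of $f$ is \emph{unobstructed} if $H^1(L_i,T_f)=0$ for all $i$ and the difference map
\begin{equation}\label{eq-diff}
\bigoplus\nolimits_{i=1}^{n}T_{\Ch_1/C}|_{L_i}\longrightarrow\bigoplus\nolimits_{i=1}^{n-1}T_f|_{p_i}
\end{equation}
is surjective. Equivalently, $\Ch_n$ is smooth over $C$ of the expected dimension there. Subchains of unobstructed chains are unobstructed. Evaluation is smooth on pointed free lines, so adding a free line at either end preserves unobstructedness. For the same reason, the maps $\ev_i$ and the projections to subchains are smooth on the open set $\FCh_n$ of chains of free lines. By (R1) this open set is irreducible. Let $U_n$ be the component of the unobstructed locus containing it. We write $U_n(Y)$, $U_n(X_c)$ and so on for the same constructions on a single fibre.

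\mni
Put $H_i=\ev_i^*\mc L$, and let $\hU_n\to U_n$ be the $\Gm^n$-torsor of isomorphisms $H_0\cong\dots\cong H_n$. The tangent bundle of $\hU_n$ over $C$ is the pullback of the Atiyah extension
\begin{equation}\label{eq-atiyah}
0\to\OO^{n}\to\hT\to T_{U_n/C}\to0 .
\end{equation}
We also need a twisted form. Given a $C$-scheme $B$ with invertible sheaves $\mc M_0,\dots,\mc M_n$, the isomorphisms $H_0\otimes\mc M_0^{-1}\cong\dots\cong H_n\otimes\mc M_n^{-1}$ form a torsor $\hU_n(\mc M_\bullet)$ over $B\times_CU_n$. It is smooth over $B$. Its relative tangent bundle is again the pullback of $\hT$, because the transition functions of the $\mc M_i$ are constant on the fibres over $B$.

\mni
Let $\Sigma^e$ be the Kontsevich stack of stable sections of $f$ of degree $e$, and let $\alpha:\Sigma^e\to\Pic^e_C$ be the Abel map \cite[Section 5]{dJHS}. A smooth point of $\Sigma^e$ without automorphisms is called \emph{good}. A section is \emph{free} if its normal bundle is globally generated and has no $H^1$. A \emph{porcupine} consists of a free section, its body, and of lines attached in distinct fibres, its quills. The body must meet, and the quills must be attached in, the dense open set of \emph{peaceful} points \cite[Sections 6 and 7]{dJHS}. The lines through a peaceful point are all free, and they form a smooth projective rationally connected variety.

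\mni
By \cite[Section 9]{dJHS}, a single component of $\Mbar_{0,0}(Y,h)$ contains all trees of $h$ free lines. We call it, and the free curves in it, \emph{canonical}. The next theorem collects results of \cite{dJHS} that are proved without twisting surfaces.

\begin{thm}[de Jong--He--Starr]\label{thm-recall}
In Situation \ref{hyp} there are irreducible components $Z_e\subset\Sigma^e$, for $e\gg0$, with the following properties.
\begin{enumerate}
\item A general point of $Z_e$ is a free section, and $\alpha|_{Z_e}$ is dominant with irreducible geometric generic fibre. The porcupines with body in $Z_e$ and $j$ quills form an irreducible family $P_{e,j}$ of good points of $Z_{e+j}$.
\item Fix a component $Z'$ of the space of free sections. For $e\gg0$, the component $Z_e$ contains every comb of degree $e$ whose handle is in $Z'$ and whose teeth are canonical curves in distinct fibres over $C^\circ$.
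\item There are arbitrarily large $e_0$ such that the following holds for all $e\gg0$, with $P=P_{e_0,e-e_0}$. Every pair in a dense open subset of $P\times_{\Pic^e_C}P$ is joined by a chain of rational curves in $\Sigma^e$ whose nodes are good points.
\end{enumerate}
\end{thm}

\begin{proof}
In \cite{dJHS}, see Lemmas 7.4--7.6 and 7.9 for (1), Corollary 8.8 and Lemma 9.4 for (2), and Lemma 7.8 and Proposition 8.7 for (3).
\end{proof}

\noindent
We also need a variant of \cite[Lemma 9.3]{dJHS}. Constant curves count as free.

\begin{lem}\label{lem-canonical}
A general smoothing of a tree of canonical curves in $Y$ is canonical. Moreover, given finitely many irreducible families of free rational curves in $Y$, there is an integer $b$ such that the same holds for every tree made of one canonical curve of degree at least $b$ and any number of members of these families.
\end{lem}

\begin{proof}
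Consider first $A\cup B$, with $A$ free and $B$ canonical of degree $h$. The curves of the canonical component through a general point form an irreducible family \cite[Lemma 9.2]{dJHS}. So we can deform $A\cup B$, through trees of free curves, until $B$ becomes $h$ lines attached to a contracted component. This tree deforms in turn to a comb whose handle is a deformation of $A$ and whose teeth are $h$ general lines. Trees of free curves are smooth points of the Kontsevich stack, so we never change component. By \cite[Section 9, (4) and (6)]{dJHS}, the comb lies in the canonical component if $A$ does, and also if $h$ is large in terms of the family of $A$. Both assertions follow by smoothing the nodes one at a time.
\end{proof}

\section{Combs and lifts}\label{sec-combs}

\noindent
A vector bundle $E$ on $C$ is \emph{$a$-positive} if $H^1(C,E\otimes A)=0$ for every invertible sheaf $A$ of degree at least $-a$. This is an open condition. It passes to extensions, and to targets of generically surjective maps. On $\PP^1$, $1$-positive means nef and $2$-positive means ample. A section of a smooth $C$-scheme is $a$-positive if its normal bundle is. A $1$-positive section is free.

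\mni
We use the standard deformation theory of free curves \cite[II.3, II.7]{K} without comment. In particular, when we attach one free curve to another, we first replace both by general deformations, and we attach them at general points. Statements on sections apply to rational curves in a variety $W$ by way of $W\times\PP^1\to\PP^1$.

\begin{lem}\label{lem-comb}
Let $E$ be a vector bundle on a smooth variety $W$.
\begin{enumerate}
\item Let $\Gamma\to W$ be a tree of free rational curves on which $E$ is nef. If $\mathrm{Hom}(E|_\Gamma,\OO_\Gamma)=0$, then $E$ is ample on a general smoothing. This condition holds if $E$ is ample on one component.
\item Let $W$ be smooth over $C$. Attach to a free section free rational curves in distinct fibres, on which $E$ is nef. Then $E$ is $a$-positive on a general smoothing if it is $a$-positive on the section. The same holds if $E$ is ample on sufficiently many teeth, the number depending only on $a$ and on the restriction of $E$ to the section.
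\end{enumerate}
\end{lem}

\begin{proof}
In (1), $E$ is nef and has no map to $\OO$ on a general smoothing, by semicontinuity. A map from a nef bundle to $\OO$ that vanishes at one point vanishes on the whole tree, which gives the last assertion.

\mni
In (2), realize the comb as the special fibre of a blowup of $C\times\mathbb A^1$. For the first assertion, $E\otimes A$ has no $H^1$ on the comb. For the second, twist further by the sum of those teeth on which $E$ is ample. The result is still nef on every tooth, has no $H^1$ on the handle, and is unchanged on the general fibre.
\end{proof}

\begin{lem}\label{lem-lift}
Let $\pi:P\to W$ be a projective morphism of smooth quasi-projective varieties with rationally connected general fibre. Let $\tau:C\to W$ be a general member of a family whose evaluation map to $W$ is smooth. Then every lift of $\tau$ to $P$ lies in the smooth locus of $\pi$. For every $a$ there is a lift on which $T_\pi$ is $a$-positive.
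\end{lem}

\begin{proof}
Choose a reduced divisor $W_1\subset W$ outside which $\pi$ is smooth, and stratify $\pi^{-1}(W_1)$ by smooth varieties. Outside a closed set of codimension at least $2$ in $W$, the divisor $W_1$ is smooth and all strata are smooth over it. The curve $\tau$ misses that set and is transversal to $W_1$. At a point of a lift over $W_1$, the image of $d\pi$ contains the tangent space of $W_1$ and the tangent line of $\tau$. So $d\pi$ is surjective there. A lift exists by \cite{GHS}. Attaching very free curves in fibres of $\pi$ and smoothing makes $T_\pi$ as positive as we wish \cite[II.7.9, II.7.10.1]{K}.
\end{proof}

\noindent
The next lemma is close to \cite[Lemma 11.1]{dJHS}. Here $\FCh_0$ is the smooth locus of $f$.

\begin{lem}\label{lem-extend}
In Situation \ref{hyp}, a general deformation of a free section of $\FCh_n$ lifts to a free section of $\FCh_{n+1}$.
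\end{lem}

\begin{proof}
Let $\sigma$ be the general deformation and put $\tau=\ev_n\circ\sigma$. Let $P$ be a resolution of the closure of the pointed free lines in $\Mbar_{0,1}(X/C,1)$, isomorphic over the free locus. By Lemma \ref{lem-lift}, $\tau$ lifts to the smooth locus of $P\to X$ with $1$-positive relative tangent bundle. The lift gives a ruled surface $R\to X$ with a section over $\tau$.

\mni
On every line $R_c$ the bundle $T_X$ is generated by global sections at the marked point, hence everywhere. Since $R$ is smooth over $C$, the map $f$ is smooth along $R$. The trivial summand of $T_R|_{R_c}\cong\OO(2)\oplus\OO$ splits $T_X\to f^*T_C$ on $R_c$. Therefore $R_c$ is free. Now choose a second section of $R$ with $1$-positive normal bundle. The normal bundle of the resulting section of $\FCh_{n+1}$ is an extension of that of $\sigma$ by two $1$-positive bundles.
\end{proof}

\section{Flexible curves}\label{sec-flexible}

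\noindent
In this section $Y$ is a smooth projective variety satisfying (R1) and (R2). Let $V_n\subset U_n$ be the open set on which $\ev_0$ and $\ev_n$ are both smooth. It contains $\FCh_n$. Write $T^+$ and $T^-$ for the relative tangent bundles of $\ev_0$ and $\ev_n$ on $V_n$, and $\hT^\pm\subset\hT$ for their preimages under \eqref{eq-atiyah}.

\begin{defn}
A \emph{flexible curve} for $Y$ is a free rational curve in $V_n(Y)$, for some $n\geq1$, on which $T^+$ and $T^-$ are both ample.
\end{defn}

\noindent
Here is one way to recognize a flexible curve. Suppose that $\ev=(\ev_0,\ev_n)$ is smooth along a rational curve in $U_n(Y)$, and that $T_{\ev}$, $\ev_0^*T_Y$ and $\ev_n^*T_Y$ are ample on it. Then the curve is flexible, since $T^\pm$ and the tangent bundle are extensions of these three bundles.

\begin{prop}\label{prop-flexible}
If $Y$ satisfies \textup{(A)} or \textup{(B)}, or contains a very twisting surface, then $Y$ has a flexible curve.
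\end{prop}

\begin{proof}
Assume (B). Let $P$ be a resolution of the closure of $U_m(Y)$ in $\Ch_m(Y)$, isomorphic over $U_m(Y)$. By (R2) and Lemma \ref{lem-lift}, a general very free curve in $Y\times Y$ lifts to the smooth locus of $P\to Y\times Y$ with ample relative tangent bundle. At every point of the lift, the deformations of $L_1$ generate $T_Y$ at $p_0$. So $L_1$ is free, and likewise $L_m$. By (B) the whole chain is unobstructed. Thus the lift lies in $U_m(Y)$, and it is flexible.

\mni
Assume (A), and let $W\subset U_n(Y)$ be the smooth locus of $\ev$. Take a general point $x$ and a general chain of free lines $\ell_1,\dots,\ell_m$ with points $q_0,\dots,q_m$. For each $j$, join $x$ to a general point of $\ell_j$ by a general chain of $n-1\geq m$ free lines. Append $\ell_j$ to this chain and let $p_n$ run along $\ell_j$. This gives a free curve $\mu_j$, which lies in $W$ by \cite[Lemma 6.3]{dJHS}. The curves $\mu_j$ and $\mu_{j+1}$ meet the fibre over $(x,q_j)$ in a general pair of points. By (A) we can join these by a very free curve in that fibre.

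\mni
We obtain a tree of free curves in $W$, which $\ev_n$ maps onto $\ell=\bigcup\ell_j$. Since $\ell$ is general, the sections of $T_Y|_\ell$ vanishing at $q_0$ span the fibre at $q_m$. So every map $T_Y|_\ell\to\OO_\ell$ vanishes at $q_m$, and hence is zero. By Lemma \ref{lem-comb}(1), $\ev_n^*T_Y$ is ample on a smoothing of the tree. Attach this curve to its reverse and smooth again. Now $\ev_0^*T_Y$ is ample too. Finally attach many very free curves in fibres of $\ev$. By Lemma \ref{lem-comb}(2), all three bundles are ample on a smoothing.

\mni
Assume that $Y$ contains a very twisting surface. By \cite[Lemmas 11.4 and 11.8]{dJHS}, there is a surface $R\to\PP^1$ ruled by free lines, with a section $\tau$, such that $\tau^2>0$, the curve $\tau$ is free in $Y$, and the relative tangent bundle $E$ of $\Mbar_{0,1}(Y,1)\to Y$ is ample on $(R,\tau)$. On the curve $(R,\tau,\tau)$ in $\FCh_1(Y)$, both $T^+$ and $T^-$ are extensions of $E$ by $N_{\tau/R}$. So this curve is flexible.
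\end{proof}

\noindent
From now on we take free curves and free sections in $U_n$ general enough to meet $\FCh_n$. The differential of $\ev_i$, or of a projection to a subchain, is then generically surjective along them. So these maps preserve $a$-positivity. For a curve $\gamma$ in $U_n(Y)$, put $h(\gamma)=(\deg\gamma^*H_i)_{0\leq i\leq n}$. We say that a curve \emph{crosses} $D_i$ at a point if the pullback of $D_i$ has multiplicity exactly one there. Such a point survives deformation, and it survives attaching other curves elsewhere and smoothing.

\begin{lem}\label{lem-improve}
Suppose that $V_n(Y)$ contains a flexible curve $\gamma_0$. Then it contains:
\begin{enumerate}
\item finitely many flexible curves whose vectors $h$ generate the group $\ZZ^{n+1}$;
\item a flexible curve that crosses every $D_i$, and on which $\hT^+$ and $\hT^-$ are ample;
\item a flexible curve whose images under $\ev_0,\dots,\ev_n$ are all canonical.
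\end{enumerate}
\end{lem}

\begin{proof}
For $1\leq i\leq n$, take a chain of $i$ free lines and let $p_i$ run along $L_i$. This is a free curve in $\FCh_i(Y)$. Using Lemma \ref{lem-extend} repeatedly, extend it to a free curve $\lambda_i$ in $\FCh_n(Y)$. It crosses $D_i$. It has degree $0$ on $H_0,\dots,H_{i-1}$ and degree $1$ on $H_i$. Let $\lambda_0$ be the reverse of $\lambda_n$, so that $h(\lambda_0)=(1,0,\dots,0)$. Then $h(\lambda_0),\dots,h(\lambda_n)$ is a basis of $\ZZ^{n+1}$.

\mni
(1) Attach $\delta\gg0$ copies of $\gamma_0$ to $\lambda_i$ and smooth. By Lemma \ref{lem-comb}(2), this gives a flexible curve with vector $h(\lambda_i)+\delta h(\gamma_0)$. These vectors and $h(\gamma_0)$ generate $\ZZ^{n+1}$.

\mni
(2) Attach $\lambda_1,\dots,\lambda_n$ to $\gamma_0$. Each of these $\lambda_i$ is free and is contracted by $\ev_0$, so $T^+$ is a direct summand of the tangent bundle on it. Hence $T^+$ and $\hT^+$ are nef on the tree. Let $\phi:\hT^+\to\OO$ be a map on the tree. Its restriction to $\OO^n$ is a constant vector $\beta\in k^n$. Pull the extension $\hT^+$ back along $d\lambda_i:T_{\PP^1}\to\lambda_i^*T^+$. We get the Atiyah extension of the torsor $\lambda_i^*\hU_n$, whose class is, up to sign,
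$$
(\deg\lambda_i^*H_j-\deg\lambda_i^*H_{j-1})_{1\leq j\leq n}\in H^1(\PP^1,\Omega^1)^n=k^n .
$$
The existence of $\phi$ shows that $\beta$ annihilates this class. These $n$ classes form a basis, so $\beta=0$. Thus $\phi$ factors through $T^+$, which is ample on $\gamma_0$, and so $\phi=0$.

\mni
By Lemma \ref{lem-comb}(1), $\hT^+$ is ample on a smoothing. Attach many copies of $\gamma_0$ and smooth again. On the resulting curve $\hT^+$ and $T^-$ are ample, so $\hT^-$ is nef. Attaching this curve to its reverse and smoothing proves (2).

\mni
(3) Let $b$ be the integer of Lemma \ref{lem-canonical} for the families of the curves $\ev_i\circ\lambda_j$ and $\ev_i\circ\gamma_0$. Form a tree out of $n+1$ connected subtrees, the $i$th of which consists of $b$ copies of $\lambda_i$. Since $\ev_i\circ\lambda_i$ is a free line, each $\ev_i$ maps a smoothing of this tree to a canonical curve of degree at least $b$. Now attach many copies of $\gamma_0$ and smooth. The curve becomes flexible, and its images stay canonical.
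\end{proof}

\section{Long chains of rational curves}\label{sec-criterion}

\noindent
This section is independent of the preceding ones. Let $Z$ be a smooth quasi-projective variety. Let $\varphi:\overline Z\dashrightarrow B$ be the maximal rationally connected (MRC) fibration of a smooth projective compactification, with $B$ smooth and projective. It restricts to a proper morphism between dense open sets, and a very general fibre contains every rational curve that meets it \cite[IV.5]{K}. The variety $B$ is not uniruled \cite[Corollary 1.4]{GHS}, so $K_B$ is pseudo-effective \cite[Corollary 0.3]{BDPP}.

\begin{prop}\label{prop-criterion}
Let $\Delta\subset Z$ be a prime divisor. Suppose that for arbitrarily large $M$ there is a map $u:\Gamma\to Z$ from a chain of $M$ copies of $\PP^1$ such that:
\begin{enumerate}
\item $H^1(\Gamma,u^*T_Z)=0$;
\item each component has a point, not a node, at which it meets the smooth locus of $\Delta$ transversally;
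\item the components of all these chains lie in one bounded family.
\end{enumerate}
Then $\Delta$ dominates $B$.
\end{prop}

\noindent
The curves need not be free. The point is that the resulting error stays bounded as $M$ grows, much as in McQuillan's tautological inequality for entire curves \cite{McQ}.

\begin{proof}
We first smooth the chains. Let $t_1,\dots,t_M$ be the points in (2), and put
$$
T'=\ker\Bigl(u^*T_Z\to\bigoplus\nolimits_i N_{\Delta/Z}|_{u(t_i)}\Bigr).
$$
Each component contains at most two nodes, so it has a vector field that vanishes at the nodes and not at $t_i$. Hence $H^0(u^*T_Z)$ surjects onto the direct sum, and $H^1(\Gamma,T')=0$. By (1), $u$ deforms to a map $v:\PP^1\to Z$. The points $t_i$ and the bundle $T'$ deform with it, and we keep their names. By semicontinuity, all summands of $T'$ and of $v^*T_Z$ have degree at least $-1$.

\mni
Suppose that $\Delta$ does not dominate $B$, and put $d=\dim B\geq1$. Let $A$ be ample on $B$. Since $\varphi$ is defined in codimension one, $A$ pulls back to an invertible sheaf $A_Z$ on $Z$. By (3) there is an integer $a\geq0$, independent of $M$, with $\deg v^*A_Z\leq aM$. The divisor $(a+1)K_B+A$ is big. So for some $j\geq1$ and $q=(a+1)j$, the sheaf $K_B^{q}\otimes A^{j}$ has a nonzero section. Its pullback extends to a nonzero section
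$$
\omega\in H^0\bigl(Z,(\Omega_Z^d)^{\otimes q}\otimes A_Z^{j}\bigr).
$$
As $Z$ is Noetherian, the order of vanishing of $\omega$ at points of $Z$ is bounded by some $\mu_0$. Let $\mu\leq\mu_0$ be its order at a general point of $v(\PP^1)$. The $\mu$-jet of $\omega$ is then a nonzero section
$$
\omega_v\in H^0\bigl(\PP^1,v^*(\mathrm{Sym}^\mu\Omega^1_Z\otimes(\Omega_Z^d)^{\otimes q}\otimes A_Z^{j})\bigr).
$$

\mni
Near $v(t_i)$ choose coordinates $z,x_1,x_2,\dots$ with $\Delta=\{z=0\}$. The $d$-forms that restrict to zero on $\Delta$ form a locally free sheaf $\mc G$, with basis the forms $dz\wedge dx_I$ and $z\,dx_J$. As $\Delta$ does not dominate $B$, the $d$-forms pulled back from $B$ lie in $\mc G$. So near $v(t_i)$ the section $\omega$ lies in $\mc G^{\otimes q}\otimes A_Z^j$, first outside codimension two and then everywhere. Taking the $\mu$-jet in this bundle shows that, near $t_i$, the section $\omega_v$ lies in $v^*(\mathrm{Sym}^\mu\Omega^1_Z\otimes\mc G^{\otimes q}\otimes A_Z^j)$.

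\mni
By transversality, $z$ is a local parameter at $t_i$. The dual of $T'$ has local basis $dz/z,dx_1,dx_2,\dots$, so $v^*\mc G=(\bigwedge^dT'^\vee)(-t_i)$ near $t_i$. Therefore $\omega_v$ is a nonzero section of
$$
\mathrm{Sym}^\mu(v^*\Omega^1_Z)\otimes\Bigl(\bigl(\textstyle\bigwedge^dT'^\vee\bigr)(-t_1-\dots-t_M)\Bigr)^{\otimes q}\otimes v^*A_Z^j .
$$
Every summand of this bundle has degree at most
$$
\mu+q(d-M)+jaM\leq\mu_0+qd-jM .
$$
The numbers $\mu_0,q,d,j$ do not depend on $M$. So this is negative for large $M$, a contradiction.
\end{proof}

\section{Chains of pencils}\label{sec-pencils}

\noindent
We return to Situation \ref{hyp}. A section $\hs$ of $\hU_M\to C$ gives ruled surfaces $R_1,\dots,R_M$ and sections $\tau_0,\dots,\tau_M$ of $f$. It also identifies all the sheaves $\tau_i^*\mc L$ with one sheaf $\mc M$. We call $e=\deg\mc M$ the \emph{degree} of $\hs$. Write $R_i$ as the bundle of one-dimensional subspaces of $\mc E_i$, where $\mc E_i$ is the dual of the direct image of $\mc L|_{R_i}$. The two marked sections of $R_i$ are then subbundles $\hat\tau_{i-1},\hat\tau_i:\mc M^{-1}\to\mc E_i$. For $t\in\PP^1$ put
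$$
v_{i,t}=\hat\tau_{i-1}+t\,\hat\tau_i,\qquad Q_{i,t}=\{[v]\in R_i: v\wedge v_{i,t}=0\},
$$
with $v_{i,\infty}=\hat\tau_i$. The $Q_{i,t}$ form a pencil from $\tau_{i-1}$ to $\tau_i$.

\mni
Let $\hD_i\subset\hU_M$ be the preimage of $D_i$. Some $v_{i,t}$ vanishes at $c$ if and only if $\hs(c)\in\hD_i$. In that case $t$ is unique and lies in $\Gm$. This defines a function $t_i:\hD_i\to\Gm$, which is rescaled by the $i$th factor of $\Gm^M$. So its fibres have codimension two in $\hU_M$. We call $\hs$ \emph{simple} if the zero scheme of every $v_{i,t}$ has length at most one.

\begin{lem}\label{lem-pencils}
A general deformation of a $2$-positive section of $\hU_M$ is simple. Let $\hs$ be simple and $2$-positive, of degree $e$.
\begin{enumerate}
\item Each $Q_{i,t}$ is a free section, or a free section with one unobstructed line attached. It is a good point of $\Sigma^e$.
\item The $M$ pencils form a chain $u:\Gamma\to\Sigma^e$ with $H^1(\Gamma,u^*T_{\Sigma^e})=0$.
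\item If $\hs$ crosses $D_i$ at $c$, then the $i$th pencil meets the boundary of $\Sigma^e$ transversally, in a smooth point of the boundary, at $t=t_i(\hs(c))$.
\end{enumerate}
\end{lem}

\begin{proof}
By $2$-positivity, evaluation at two distinct points of $C$ is smooth on the space of deformations, and so is evaluation of $1$-jets. Pairs of points of $\hD_i$ with the same value of $t_i$ have codimension three in $\hU_M\times\hU_M$. So for a general deformation no $v_{i,t}$ has two distinct zeros. If $z$ is a local parameter at a zero, multiplying $\hat\tau_i$ by $1+z$ changes the derivative of $v_{i,t}$. So the $1$-jets that give a double zero have codimension at least two, and a general deformation avoids them as well.

\mni
(1) Let $\hs_i$ be the section of $\hU_1$ given by the $i$th line. It is $2$-positive. Fix $t$, and let $B_t\subset\hU_1$ be the locus where the vector $v_t$ vanishes. It is empty or smooth of codimension two over $C$. The point $[v_t]$ defines a morphism from the blowup of $B_t$ to $X$, which is smooth at free lines outside $B_t$. If $\hs_i$ misses $B_t$, then $Q_{i,t}$ is its image, a $2$-positive section.

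\mni
Otherwise $\hs_i$ meets $B_t$ in one reduced point $c$. Then $Q_{i,t}=s\cup R_{i,c}$, where $s$ is the image of the lift of $\hs_i$ to the blowup. The normal bundle of that lift contains $\hs_i^*\hT(-c)$ with finite colength, so $s$ is $1$-positive. Since $H^1(R_{i,c},T_f)=0$, we get $H^1(Q_{i,t},T_f)=0$. Thus $\Sigma^e$ is smooth at $Q_{i,t}$, and the boundary is a smooth divisor there, cut out by the smoothing parameter of the node.

\mni
(3) Let $Q_i\subset R_i\times\PP^1$ be the total space of the pencil. If $\hs$ crosses $D_i$ at $c$, then $\hat\tau_{i-1}\wedge\hat\tau_i$ has a simple zero at $c$. So near this fibre $Q_i$ is the blowup of $C\times\PP^1$ in a reduced point. It is therefore smooth at the node, which is the required transversality.

\mni
(2) Let $\mc N$ be the normal complex of $Q_i\to X\times\PP^1$, that is, the dual of its cotangent complex shifted by one. We compute its cohomology using the two flat projections of $Q_i$. Over $\PP^1$, the surface is our family of stable sections. These are unobstructed, so the derived direct image of $\mc N$ is $u_i^*T_{\Sigma^e}$, where $u_i$ is the $i$th pencil. Over $C$, it is a family of genus $0$ stable maps of bidegree $(1,1)$ to the fibres of $X\times\PP^1\to C$. The space of such maps is the $\PP^3$-bundle of $(1,1)$-curves in $L\times\PP^1$, over the space of lines $L$. The formula for $Q_{i,t}$ identifies $\hU_1$ with an open subset of its unobstructed locus. So the derived direct image of $\mc N$ on $C$ is $\hs_i^*\hT$. Hence
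$$
H^j(\PP^1,u_i^*T_{\Sigma^e})=\mathbb H^j(Q_i,\mc N)=H^j(C,\hs_i^*\hT),
$$
compatibly with restriction to $\tau_{i-1}$ and $\tau_i$. In particular $H^1(\PP^1,u_i^*T_{\Sigma^e})=0$.

\mni
The surjectivity of \eqref{eq-diff} gives an exact sequence on $C$,
$$
0\to\hs^*\hT\to\bigoplus\nolimits_{i=1}^M\hs_i^*\hT\to\bigoplus\nolimits_{i=1}^{M-1}\tau_i^*T_f\to0 .
$$
As $H^1(C,\hs^*\hT)=0$, the last map is surjective on global sections. In other words, $\bigoplus H^0(\PP^1,u_i^*T_{\Sigma^e})$ surjects onto the sum of the tangent spaces of $\Sigma^e$ at the nodes of $\Gamma$. The normalization sequence of $\Gamma$ now gives (2).
\end{proof}

\noindent
The main construction produces such sections with $M$ arbitrarily large and $e$ fixed. We say that a collection of sections of the various $\hU_M$ has \emph{bounded links} if all their projections $C\to\Ch_1$ have bounded degree with respect to an ample sheaf on $\Ch_1$.

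\begin{prop}\label{prop-long}
In Situation \ref{hyp}, suppose that $V_n(Y)$ contains a flexible curve. There is an integer $e_1$ with the following property. For every $e\geq e_1$ and every positive multiple $M$ of $2n$, there is a $2$-positive section of $\hU_M$ of degree $e$ that crosses every $D_i$. For fixed $e$, these sections have bounded links.
\end{prop}

\begin{proof}
After shrinking $C^\circ$, the curves of Lemma \ref{lem-improve} exist in every fibre over $C^\circ$, with constant degrees.

\mni
\emph{Step 1: one block.} By Lemma \ref{lem-lift}, $f$ has a $2$-positive section. By Lemma \ref{lem-extend}, a general deformation of it is the first point of a free section of $\FCh_n$. Attach many copies of the curve of Lemma \ref{lem-improve}(2) and smooth. By Lemma \ref{lem-comb}(2), we get a section $\sigma$ of $V_n$ that crosses every $D_i$, and on which $\hT^+$, $\hT^-$ and $\ev_0^*T_f$ are $2$-positive. Shrink $C^\circ$ so that $\sigma(C^\circ)\subset\FCh_n$.

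\mni
\emph{Step 2: zigzags.} Concatenate $\sigma$, its reverse, $\sigma$, its reverse, and so on, up to length $M$. Both endpoint maps are smooth along $\sigma$, so this zigzag is a section $\sigma^M$ of $U_M$. Removing the blocks one at a time filters $\hT$ on $\sigma^M$. The graded pieces are $\sigma^*\ev_0^*T_f$ and copies of $\sigma^*\hT^\pm$, so $\hT$ is $2$-positive on $\sigma^M$. The sheaves $\xi_i=(\sigma^M)^*H_i$ form an even function of $i\in\ZZ/2n$, independent of $M$. In general they are not isomorphic, and our task is to make them so.

\mni
The same construction applies to a flexible curve $\gamma$ in $V_n(X_c)$, and it gives free curves. Extend $h(\gamma)$ to an even function $h_\gamma$ on $\ZZ/2n$. For $j\in\ZZ/2n$, let $\gamma[j]$ be the part of length $M$ of a longer zigzag that starts at position $j$. This is a free curve in $U_M(X_c)$, on which $H_i$ has degree $h_\gamma(i+j)$.

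\mni
\emph{Step 3: positions of the teeth.} Let $\gamma$ run through the curves of Lemma \ref{lem-improve}(1), and put $w=\sum_\gamma\sum_{j\in\ZZ/2n}h_\gamma(j)>0$. Fix an invertible sheaf $\Lambda$ on $C$. Since the $h(\gamma)$ generate $\ZZ^{n+1}$, there are invertible sheaves $\eta_\gamma$ on $C$ with
$$
\xi_i\otimes\bigotimes\nolimits_\gamma\eta_\gamma^{\,h_\gamma(i)}\cong\Lambda
$$
for $0\leq i\leq n$, and hence for all $i$. Let $\Theta$ be any invertible sheaf of large degree. Choose pairwise disjoint reduced divisors supported in $C^\circ$,
$$
E_{\gamma,0}\in|\Theta\otimes\eta_\gamma|,\qquad E_{\gamma,j}\in|\Theta|\quad(0\neq j\in\ZZ/2n).
$$
Then for every $i$ we have
\begin{equation}\label{eq-balance}
\xi_i\Bigl(\sum\nolimits_{\gamma,j}h_\gamma(i+j)E_{\gamma,j}\Bigr)\cong\Lambda\otimes\Theta^{w}.
\end{equation}
None of these choices depends on $M$. Using one $\Lambda$ of each degree $0,\dots,w-1$, we can give the right-hand side any sufficiently large degree $e$.

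\mni
\emph{Step 4: smoothing.} The section $\sigma^M$ lifts to a $2$-positive section of the twisted torsor $\hU_M(\xi_\bullet)$. Replace it by a general deformation there. This twists all the $\xi_i$ by one sheaf of degree zero, so the left side of \eqref{eq-balance} is still a sheaf $\mc M$ of degree $e$ independent of $i$. The section now passes through a general point of $U_M(X_c)$ for each $c\in E_{\gamma,j}$. Attach there a deformation of $\gamma[j]$.

\mni
The resulting comb is the special fibre of the blowup $\mc C$ of $C\times\mathbb A^1$ in the points $(c,0)$. Let $F_{\gamma,j}$ be the exceptional divisor over $E_{\gamma,j}$, and put
$$
\mc M_i=\mathrm{pr}_C^*\mc M\otimes\OO_{\mc C}\Bigl(-\sum\nolimits_{\gamma,j}h_\gamma(i+j)F_{\gamma,j}\Bigr).
$$
On the handle, $\mc M_i$ restricts to $\xi_i$. On a tooth over $E_{\gamma,j}$ it has degree $h_\gamma(i+j)$. So $\mc M_i$ agrees with $H_i$ on the comb, and the comb lifts to the smooth $\mc C$-scheme $\hU_M(\mc M_\bullet)$. The relative tangent bundle $\hT$ is $2$-positive on the handle and nef on the teeth. Hence the lift deforms to nearby fibres of $\mc C$, where it is $2$-positive. On those fibres every $\mc M_i$ equals $\mc M$, so we obtain a section of $\hU_M$ of degree $e$.

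\mni
This section crosses every $D_i$ because $\sigma^M$ does. The number of teeth does not depend on $M$. The projection of the handle, or of a tooth, to any one line has one of finitely many degrees. Thus the links are bounded.
\end{proof}

\noindent
It remains to place these chains in the correct component. Let $Z_e^\circ\subset Z_e$ be the set of good points. It is a smooth quasi-projective variety. Let $\Delta_e\subset Z_e^\circ$ be the closure of $P_{e-1,1}$, a prime divisor.

\begin{prop}\label{prop-dominates}
In Situation \ref{hyp}, suppose that $Y$ has a flexible curve. Then for all $e\gg0$ the divisor $\Delta_e$ dominates the MRC quotient of $Z_e^\circ$.
\end{prop}

\begin{proof}
Let $\gamma$ be the curve of Lemma \ref{lem-improve}(3), in a fibre $X_{c'}$ over $C^\circ$. Form a tree out of the $2n$ curves $\gamma[j]$ in $U_M(X_{c'})$ and smooth it. On the result every $H_i$ has the same degree $w'=\sum_jh_\gamma(j)>0$. So it lifts to a free curve $\hat\gamma$ in $\hU_M(X_{c'})$. By Lemma \ref{lem-canonical}, every $\ev_i\circ\hat\gamma$ is canonical. If $v_{i,t}$ has no zero on $\hat\gamma$, then $[v_{i,t}]$ maps $\hat\gamma$ to a free curve in $X_{c'}$. As $t$ varies, these free curves form an irreducible family containing $\ev_i\circ\hat\gamma$. So they are all canonical.

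\mni
Write $e=e'+bw'$ with $e_1\leq e'<e_1+w'$. Let $\hs'$ be a general deformation of the section of degree $e'$ given by Proposition \ref{prop-long}. For each $i$ choose a point $c_i$ where it crosses $D_i$, and put $\theta_i=t_i(\hs'(c_i))$. Attach $b$ copies of $\hat\gamma$ in general fibres. Evaluation at $c_i$ and at a point of a tooth is smooth on the space of such combs, because $\hs'$ is $2$-positive and $\hat\gamma$ is free. The fibres of $t_i$ have codimension two. So, for a general comb, $v_{i,\theta_i}$ has no zero on any tooth.

\mni
Let $\hs$ be a general smoothing of the comb. It is simple and $2$-positive, of degree $e$. For fixed $e$ and varying $M$, the links are still bounded. The crossing point $c_i$ and the value $\theta_i$ move with the smoothing. By Lemma \ref{lem-pencils}, the corresponding member of the $i$th pencil of $\hs$ is $s_i\cup L$, where $s_i$ is a free section of degree $e-1$.

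\mni
We claim that $s_i\in Z_{e-1}$ if $b$ is large, independently of $M$ and $i$. On the total space of the smoothing, divide $v_{i,\theta_i}$ by the equation of the curve traced out by $c_i$. The quotient has no zero near the special fibre, so it defines a morphism to $X$. This morphism specializes $s_i$ to a comb. Its handle is the analogous section for $\hs'$, a free section of degree $e'-1$. Its teeth are $b$ canonical curves. There are finitely many values of $e'$, and the sections of a given degree form finitely many components. So the claim follows from Theorem \ref{thm-recall}(2).

\mni
The pointed line $L$ is a limit of general pointed lines. Since $s_i$ is free, it can follow such a deformation. Hence $s_i\cup L\in\Delta_e$. The chain of pencils is connected and consists of good points, so it lies in $Z_e^\circ$. By Lemma \ref{lem-pencils}, it satisfies conditions (1) and (2) of Proposition \ref{prop-criterion}. Each pencil is determined, up to rescaling $t$, by the corresponding section of $\Ch_1$. So condition (3) holds because the links are bounded.
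\end{proof}

\section{Main theorem}

\noindent
Together with Proposition \ref{prop-flexible}, the two results of this section prove Theorem \ref{thm-A} and Corollary \ref{cor-A}. They also recover Theorem 12.1 and Corollary 12.2 of \cite{dJHS}. We follow the proofs given there, with Proposition \ref{prop-dominates} in place of twisting surfaces.

\begin{thm}\label{thm-main}
In Situation \ref{hyp}, suppose that $Y$ has a flexible curve. Then for all $e\gg0$ the Abel map $Z_e\to\Pic^e_C$ has nonempty, rationally connected geometric generic fibre.
\end{thm}

\begin{proof}
Choose $e_0$ as in Theorem \ref{thm-recall}(3), so large that Proposition \ref{prop-dominates} holds in all degrees greater than $e_0$. Let $e\gg e_0$. Let $\overline Z_e$ be a smooth projective compactification of $Z_e^\circ$, with MRC fibration $\varphi:\overline Z_e\dashrightarrow B$. A chain of rational curves in $Z_e$ whose ends and nodes are good points gives a chain in $\overline Z_e$ with the same ends.

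\mni
We show by induction on $j\leq e-e_0$ that $P_{e-j,j}$ meets a general fibre of $\varphi$. This is clear for $j=0$. Suppose it holds for some $j<e-e_0$. By Proposition \ref{prop-dominates}, a very general section $s\in Z_{e-j}$ is joined to a porcupine $s'\cup L\in P_{e-j-1,1}$ by a family of stable sections over an open subset $A\subset\PP^1$. Choose $j$ general points of $C$. After shrinking $A$ around the two given parameters, every member of the family is a section near these points and passes through peaceful points over them. The choices of $j$ quills at these points form a smooth projective family over $A$ with rationally connected fibres. It has a section by \cite{GHS}. So every porcupine with body $s$ and quills at these points is joined to a point of $P_{e-j-1,j+1}$ by a chain of rational curves whose nodes are porcupines.

\mni
By induction we can choose the first porcupine in a very general fibre of $\varphi$. The whole chain then lies in that fibre. This completes the induction.

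\mni
Thus $P_{e_0,e-e_0}$ dominates $B$. By Theorem \ref{thm-recall}(3), $\varphi$ is constant on a very general fibre of $P_{e_0,e-e_0}\to\Pic^e_C$. So $\dim B\leq\dim\Pic_C^e$. On the other hand, $\alpha$ contracts rational curves, so it factors through $\varphi$. It is dominant with irreducible geometric generic fibre. Hence $B\dashrightarrow\Pic^e_C$ is birational, which proves the theorem.
\end{proof}

\begin{cor}\label{cor-main}
Let $f:X\to S$, $S^\circ$ and $\mc L$ be as in Corollary \ref{cor-A}. Suppose that the geometric generic fibre satisfies \textup{(R1)} and \textup{(R2)} and has a flexible curve. Then $f$ has a rational section.
\end{cor}

\begin{proof}
The proof of \cite[Corollary 12.2]{dJHS} uses the twisting surface only through the conclusion of Theorem \ref{thm-main}. We recall the steps. A general pencil on $S$ has as generic member a curve $C$ over $K=k(\PP^1)$, and the restriction of $X$ to $C_{\overline K}$ satisfies Hypothesis \ref{hyp}. For $e\gg0$ the component $Z_e$ is Galois invariant, by \cite[Corollary 8.8]{dJHS}. Divisors on $S$ give $K$-points of $\Pic^e_C$ for arbitrarily large $e$. By Theorem \ref{thm-main} and \cite[Lemma 12.4]{dJHS}, such a point lifts to the coarse space of $Z_e$. By \cite[Lemma 12.3]{dJHS}, this gives a rational section of $f$.
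\end{proof}

\section{Application to complete intersections in Grassmannians}

\noindent
Flexible curves can often be found by counting degrees of equations. The following theorem, which implies Theorem \ref{thm-B}, is an example. Chains of $r+1$ lines are also used in \cite{Gho} for orthogonal Grassmannians.

\begin{thm}\label{thm-grass}
Let $r\geq2$, let $d_1,\dots,d_c\geq2$, and let $V$ be a vector space of dimension $N\geq r\sum d_j^2+2r+2$. A general complete intersection $Y$ of degrees $d_1,\dots,d_c$ in $G=\mathrm{Gr}(r,V)$ satisfies \textup{(R1)} and \textup{(R2)} with $m=r+1$, and has a flexible curve.
\end{thm}

\begin{proof}
The lines on $Y$ through a general point are free. So they form a smooth complete intersection in $\PP^{r-1}\times\PP^{N-r-1}$, with one equation of bidegree $(a,a)$ for each $j$ and each $1\leq a\leq d_j$. It is connected, and its general fibre over $\PP^{r-1}$ is Fano. By \cite{GHS}, (R1) holds.

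\mni
Let $W\subset\Ch_{r+1}(G)$ be the set of chains with
$$
p_i=\langle v_i,\dots,v_{i+r-1}\rangle,\qquad 0\leq i\leq r+1,
$$
for linearly independent vectors $v_0,\dots,v_{2r}$. Such a chain amounts to two independent subspaces $x=p_0$ and $y=p_{r+1}$, a complete flag in each, and a point $[v_r]\in\PP(V)\setminus\PP(x+y)$. So $W$ is an orbit of dimension
$$
2\dim G+r(r-1)+N-1=\dim G+(r+1)(N-1),
$$
and it is open in $\Ch_{r+1}(G)$. The Pl\"ucker vectors of the $p_i$ are independent, so forms of degree $d$ on $G$ restrict onto all sections of $\OO(d)$ on the chain. By Bertini, the scheme $W_Y$ of those chains in $W$ that lie on $Y$ is smooth of the expected dimension. Its points are therefore unobstructed.

\mni
We claim that chains of free lines are dense in $W_Y$. The variety of pairs (chain, equations vanishing on it) is irreducible. So it suffices to make one given line $L_i$ of a fixed chain free. Complete the $v$'s to a basis by vectors $w_1,\dots,w_{N-2r-1}$. The Pl\"ucker coordinate $z_a$ dual to $v_i\wedge\dots\wedge v_{i+r-2}\wedge w_a$ vanishes on the chain. Equations of the form $\sum_a z_ag_{ja}$ induce an arbitrary map from a subbundle $\OO(1)^{N-2r-1}\subset N_{L_i/G}$ to $\bigoplus\OO(d_j)$. As $N-2r-1\geq\sum d_j$, we can make this map surjective on global sections after twisting by $\OO(-1)$. Then $H^1(N_{L_i/Y}(-1))=0$, which proves the claim. Hence $W_Y$ is an open subset of $U_{r+1}(Y)$.

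\mni
Let $V'\subset V$ be a general subspace of codimension $2r+1$. Let $O\subset Y\times Y$ be the set of pairs for which the sum $x+y+V'$ is direct. Its complement has codimension at least two. Indeed, $x\cap y\neq0$ in codimension at least $N-2r+1-c$, and meeting a given $2r$-dimensional subspace is a condition of codimension two on $V'$. Let $P\subset W_Y$ be the locus over $O$ where $v_r\in V'$. It is projective over $O$. By Bertini it is smooth, with normal bundle the pullback of $\OO_{\PP(V')}(1)^{2r+1}$.

\mni
Fix $x$, $y$ and the two flags. The Pl\"ucker vectors of $p_1,\dots,p_r$ are linear in $v_r$. Consider a form of degree $d$ vanishing at $x$ and $y$. Its vanishing on $L_1$ imposes equations of degrees $1,\dots,d$ on $v_r$. Each of $L_2,\dots,L_r$ adds $d$ equations of degree $d$, and $L_{r+1}$ adds equations of degrees $1,\dots,d-1$. These are $(r+1)d-1$ equations, whose degrees add up to $rd^2$. Now
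$$
\dim\PP(V')=N-2r-2\geq r\sum d_j^2>\sum\bigl((r+1)d_j-1\bigr).
$$
So all fibres of $P$ over the bundle of flags are nonempty and connected, and the general one is a smooth Fano complete intersection. By \cite{GHS}, the general fibre of $P\to O$ is rationally connected.

\mni
The generic fibre of $W_Y\to Y\times Y$ is smooth and irreducible, and it contains the geometrically irreducible generic fibre of $P$. So it is geometrically irreducible. The point $[v_r]$ is nonconstant on a very free curve in a general fibre of $P$, so the normal bundle of $P$ is ample on it. Such a curve is therefore very free in the fibre of $W_Y$. This proves (R2).

\mni
Finally, use Lemma \ref{lem-lift} to lift a general very free curve in $O$ to $P$, with $T_{P/O}$ ample. The lift is very free in $P$, so again the normal bundle of $P$ is ample on it. Hence $W_Y\to Y\times Y$ is smooth along the lift, with ample relative tangent bundle. The lift is a flexible curve.
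\end{proof}

\end{document}
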